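\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[4]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title{Uniqueness and Nondegeneracy for Semilinear Dirichlet Problems with Sign-Changing Reactions in Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exterior problem
\begin{equation*}
 -\Delta u=f(u),\ \ 0<u<1\ \ \text{in}\ \ \R^d\setminus K,\ \ u=0\ \ \text{on}\ \ \partial K,\ \ u(\infty)=1,
\end{equation*}
where $f$ may change sign and $\int_s^1f>0$ for $0\leq s<1$. Positive, ignition and bistable reactions are all included. For $d=2$ we prove that the solution is unique and nondegenerate whenever $K$ is close-to-convex. For smooth $K$, this holds if no boundary arc turns inward by more than $\pi$. Star-shaped obstacles are covered with no regularity assumption. The angle and the dimension are both optimal. For every bistable reaction, uniqueness fails if $\pi$ is replaced by a larger number. For every $d\geq3$, it fails for some bistable reaction outside a smooth star-shaped obstacle.
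\end{abstract}

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\label{main}
 \begin{cases}
  -\Delta u=f(u),\ \ 0<u<1\ \ \text{in}\ \ \Omega:=\R^d\setminus K,\\
  u=0\ \ \text{on}\ \ \partial\Omega,\ \ \ u(x)\to1\ \ \text{as}\ \ |x|\to\infty,
 \end{cases}
\end{equation}
where $d\geq2$, the obstacle $K$ is compact, and $\Omega$ is connected. Solutions belong to $C^2(\Omega)\cap C(\overline\Omega)$. We call $f$ \emph{admissible} if, for some $\gamma\in(0,1)$,
\begin{equation}\label{adm}
 \begin{gathered}
 f\in C^{1,\gamma}([0,1]),\ \ f(0)\geq0,\ \ f(1)=0,\ \ f'(1)<0,\\
 G(s):=\int_s^1f(t)\,dt>0\ \ \text{for}\ \ 0\leq s<1.
 \end{gathered}
\end{equation}
The number of sign changes of $f$ is not restricted. An admissible $f$ with $f(0)=0$ is \emph{positive} if $f'(0)>0$ and $f>0$ in $(0,1)$. It is \emph{bistable} if $f'(0)<0$ and, for some $s_0\in(0,1)$, we have $f<0$ in $(0,s_0)$, $f>0$ in $(s_0,1)$ and $f'(s_0)>0$. The standard example is $s(s-s_0)(1-s)$ with $s_0<1/2$.

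Solutions of \eqref{main} are equilibria of
\begin{equation*}
 \partial_tv=\Delta v+f(v)\ \ \text{in}\ \ (0,\infty)\times\Omega,\ \ v=0\ \ \text{on}\ \ (0,\infty)\times\partial\Omega.
\end{equation*}
The condition $G>0$ says that $1$ is the energetically preferred state, which can invade the others \cite{AW,FM}. Problem \eqref{main} describes what is left around an absorbing obstacle after the invasion. Nonuniqueness means that the outcome depends on the history.

For positive reactions, uniqueness was proved in Lipschitz epigraphs by Berestycki, Caffarelli and Nirenberg \cite{BCN}, and outside compact strongly star-shaped obstacles by Berestycki and Graham \cite{BG}. Ji and Wu \cite{JW} then obtained uniqueness and nondegeneracy in all uniformly smooth domains with star-shaped complement. Ji \cite{Ji} proved uniqueness in uniformly smooth planar epigraphs and gave counterexamples for $d\geq3$. The arguments for star-shaped obstacles rest on the fact that $u(x/\kappa)$ is a subsolution for $\kappa>1$, which requires $f\geq0$.

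For bistable reactions, Berestycki, Hamel and Matano \cite{BHM} proved uniqueness for the Neumann analogue of \eqref{main} outside star-shaped and directionally convex obstacles. There the solution is the constant $1$. With Dirichlet conditions, Berestycki, Graham and Wei \cite{BGW} proved uniqueness in Lipschitz epigraphs bounded from below. They also found uncountably many positive bounded solutions in exterior domains, so a condition at infinity is needed. For radial solutions, the separation arguments of Peletier and Serrin \cite{PS} indicate that the sign of $G$ matters more than the sign of $f$. To our knowledge, the following question has remained open even for convex planar obstacles:

\emph{Which obstacles give uniqueness in \eqref{main} when $f$ changes sign? Is star-shapedness enough?}

Let $K\subset\R^2$ be bounded by a $C^2$ Jordan curve, with curvature $\kappa$ taken positive for discs. Its \emph{inward turning} is
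\begin{equation*}
 \Theta(K):=\sup\Big\{-\int_\sigma\kappa\,ds:\ \sigma\ \text{is a subarc of}\ \partial K\Big\}.
\end{equation*}
We call a compact set $K\subset\R^2$ \emph{close-to-convex} if it has more than one point and is the intersection of a nonincreasing sequence of such sets $K_j$ with $\Theta(K_j)\leq\pi$. The name and the turning condition come from Kaplan's work on univalent functions \cite{Kap}. The class contains every smooth $K$ with $\Theta(K)\leq\pi$, for instance a U-shaped obstacle with parallel arms. It also contains every star-shaped compact set with more than one point (Lemma~\ref{lem-conf}).

A solution $u$ is \emph{strictly stable} if, for some $\lambda_1>0$,
\begin{equation*}
 \Q_u[\psi]:=\int_\Omega\big(|\nabla\psi|^2-f'(u)\psi^2\big)dx\geq\lambda_1\int_\Omega\psi^2dx\ \ \ \forall\,\psi\in H^1_0(\Omega).
\end{equation*}
It is \emph{nondegenerate} if $0$ is the only bounded $v\in C^2(\Omega)\cap C(\overline\Omega)$ with $-\Delta v=f'(u)v$ in $\Omega$ and $v=0$ on $\partial\Omega$.

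\begin{thm}\label{thm-main}
Suppose $d=2$, $f$ is admissible and $K$ is close-to-convex. Then \eqref{main} has exactly one solution. This solution is strictly stable and nondegenerate.
\end{thm}

When $f$ is positive and $K$ is smooth, every positive bounded solution of the Dirichlet problem satisfies \eqref{main}, see \cite[Lemma~2.2]{JW}. Theorem~\ref{thm-main} therefore contains the results of \cite{JW} for bounded planar obstacles, and it enlarges both the class of reactions and the class of obstacles.

Dilations give no comparison functions here, so we prove stability directly. Set
\begin{equation*}
 q:=|\nabla u|,\ \ \theta:=\arg\nabla u,\ \ P:=\tfrac12q^2-G(u).
\end{equation*}
We call $P$ the pressure. Where $q>0$, the functions $P$ and $\theta$ are conjugate, and in these coordinates $\Q_u[q\varphi]$ takes the form
\begin{equation*}
 \iint\big(\varphi_\theta^2-\varphi^2+q^4\varphi_P^2\big)\,d\theta\,dP .
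\end{equation*}
Wirtinger's inequality in $\theta$ controls $\varphi^2$ on the level arcs of $P$ along which $\theta$ varies by at most $\pi$. Hardy's inequality in $P$, with its sharp constant $4$, controls $\varphi^2$ where $P$ lies less than $q^2/2$ above a reference level. A max--min envelope of $P$ divides $\Omega$ into two parts, and exactly one of these mechanisms is used in each (Proposition~\ref{prop-key}). The same inequality prevents critical points from appearing as the obstacle shrinks from a convex set to $K$. Uniqueness then follows by sliding along a family of reactions.

Several ingredients are classical. These are the maximum principles for $P$ \cite{PP}, the formula of Sternberg and Zumbrun \cite{SZ}, and the elliptic equation for $\theta$ \cite{Far,HN}. Level curves of $\arg\nabla u$ were used by Acker \cite{Ack} to compare a Bernoulli free boundary with the fixed boundary, see also \cite{CM}.

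Our second result shows that the angle $\pi$ and the dimension two cannot be improved.

\begin{thm}\label{thm-sharp}
\begin{enumerate}
\item[(i)] Suppose $d=2$, $f$ is bistable and $\Theta_0>\pi$. Then there is a smooth obstacle $K$ with $\Theta(K)\leq\Theta_0$ for which \eqref{main} has at least two solutions.
\item[(ii)] Suppose $d\geq3$. Then there are a smooth bistable $f$ and a positive function $\mathcal R\in C^\infty(S^{d-1})$ such that \eqref{main} has at least two solutions for $K=\{r\omega:\omega\in S^{d-1},\ 0\leq r\leq\mathcal R(\omega)\}$.
\end{enumerate}
\end{thm}

Part (i) is a version of the pocket construction in \cite{BG}, with control of the turning. In part (ii) the obstacle is a ball with many thin needles. These act as an absorbing potential, as in the work of Cioranescu and Murat \cite{CiMu}. They stop the state $1$, but a thin layer of small amplitude hardly feels them. Thus, for $d\geq2$, the uniqueness theorem of \cite{JW} for compact obstacles extends to all admissible reactions precisely when $d=2$. We do not treat unbounded obstacles, and we leave open the case of convex obstacles with $d\geq3$.

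Section~\ref{sec-min} constructs minimal solutions. Section~\ref{sec-press} proves the stability inequality and Theorem~\ref{thm-main}. Section~\ref{sec-non} proves Theorem~\ref{thm-sharp}.

\section{Minimal solutions and comparison}\label{sec-min}

This section collects the comparison tools and introduces the deformation of the obstacle.

Let $f$ be admissible. We extend it linearly to $[1,\infty)$ as a $C^{1,\gamma}$ function and set $M:=\max|f'|$. Let $U=0$ on $(-\infty,0]$ and $U'=\sqrt{2G(U)}$ on $(0,\infty)$, with $U$ continuous. Then $U$ increases to $1$, and $U''+f(U)=0$ on $(0,\infty)$. Since $f(0)\geq0$, the function
\begin{equation*}
 w_R(x):=U(|x|-R)
\end{equation*}
is a weak subsolution of $-\Delta u=f(u)$ in $\R^d$. It is a strict subsolution for $|x|>R$.

We use monotone iteration in the following standard form, see \cite{Am} and \cite[Lemma~2.3]{JW}.

\begin{itemize}
\item[(I)] Suppose $K\subset B_R$ and every point of $\partial\Omega$ is regular for the Laplacian. Let $\underline u$ be a continuous weak subsolution with $w_R\leq\underline u\leq1$ and $\underline u=0$ on $\partial\Omega$. Then \eqref{main} has a solution $u\geq\underline u$ which lies below every continuous weak supersolution $\overline u$ with $\underline u\leq\overline u\leq1$.
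\end{itemize}

In the rest of this section and in Section~\ref{sec-press} we take $d=2$. The next lemma is a small-volume maximum principle in the spirit of \cite{BN}.

\begin{lem}\label{lem-small}
There is $\delta=\delta(f)\in(0,1)$ with the following property. Suppose $A\subset\R^2$ is open and $v,w\in C^2(A)\cap C(\overline A)$ satisfy
\begin{equation*}
 -\Delta v\leq f(v),\ \ -\Delta w\geq f(w),\ \ 0\leq w<v\leq1\ \ \text{in}\ \ A.
\end{equation*}
Suppose also that $v-w$ vanishes on $\partial A$ and tends to $0$ at infinity. If $S:=A\cap\{w<1-\delta\}$ has measure less than $\delta$, then $A$ is empty.
\end{lem}

\begin{proof}
Choose $c,\delta\in(0,1)$ such that $f'\leq-c$ on $[1-\delta,1]$. The function $z:=(v-w-\eps)^+$ has compact support in $A$. Testing with $z$ and using $H^1(\R^2)\subset L^4(\R^2)$, we get
\begin{equation*}
 c\|z\|_{H^1}^2\leq(M+1)\int_Sz^2dx+M\eps|S|\leq C\delta^{1/2}\|z\|_{H^1}^2+M\eps .
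\end{equation*}
Decrease $\delta$ so that $C\delta^{1/2}\leq c/2$. Letting $\eps\to0$ gives $v=w$ in $A$, so $A$ is empty.
\end{proof}

We apply the lemma to $A=\{v_t>w_t\}$ for families that depend continuously on $t$ at each point, with $\{w_t<1-\delta\}$ locally uniformly bounded. If $v_{t_0}<w_{t_0}$, then dominated convergence gives $|S|<\delta$ for $t$ near $t_0$. Hence $v_t\leq w_t$ for such $t$.

\begin{lem}\label{lem-min}
Suppose $K\subset\R^2$ is compact and connected, has more than one point, and has connected complement. Then \eqref{main} has a solution $u_K$ such that $u_K\leq z$ for every $z\in C^2(\Omega)\cap C(\overline\Omega)$ with
\begin{equation}\label{super}
 z\geq0,\ \ -\Delta z\geq f(z)\ \ \text{in}\ \ \Omega,\ \ \liminf_{|x|\to\infty}z(x)\geq1.
\end{equation}
Moreover, for every unit vector $e$,
\begin{equation}\label{planes}
 e\cdot\nabla u_K(x)>0\ \ \text{whenever}\ \ x\cdot e>\max_{y\in K}y\cdot e.
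\end{equation}
In particular, all critical points of $u_K$ lie in the convex hull of $K$.
\end{lem}

\begin{proof}
Every point of $\partial\Omega$ is regular, because $K$ is a planar continuum with more than one point \cite[Section~2.8]{GT}. Fix $R$ with $K\subset B_R$, and let $u_K$ be given by (I) with $\underline u=w_R$.

Let $z$ satisfy \eqref{super}. For large $t$ we have $z\geq1-\delta$ on $\{w_t>0\}$, so $w_t\leq z$ by Lemma~\ref{lem-small}. If $w_t\leq z$ for some $t>R$, then the inequality is strict for $|x|>t$ by the strong maximum principle. It therefore persists for slightly smaller $t$. Thus $w_R\leq z$, and (I) gives $u_K\leq\min\{z,1\}$.

For \eqref{planes} we use moving planes, as in \cite{Rei}. Let $t>\max_{y\in K}y\cdot e$, and let $x^t$ be the reflection of $x$ in the line $\{x\cdot e=t\}$. Compare $u_K(x)$ with $u_K(x^t)$ in $\Sigma_t:=\Omega\cap\{x\cdot e<t\}$. For large $t$ we have $u_K(x^t)\geq1-\delta$ in $\Sigma_t$, so $u_K(x)\leq u_K(x^t)$ there. Whenever this inequality holds, it is strict. Indeed, every component of $\Sigma_t$ has a boundary point on $K$, where it is strict. Lemma~\ref{lem-small} then lets us decrease $t$, so the strict inequality holds for all $t>\max_{y\in K}y\cdot e$. Hopf's lemma on the line $\{x\cdot e=t\}$ gives \eqref{planes}.
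\end{proof}

A close-to-convex set $K$ satisfies the hypotheses of Lemma~\ref{lem-min}. Let $\Psi$ map $\{|\xi|>1\}$ conformally onto $\Omega$, with $\Psi(\infty)=\infty$ and $\Psi'(\infty)>0$. For $\rho\geq1$ set
\begin{equation*}
 \Omega^\rho:=\Psi(\{|\xi|>\rho\}),\ \ K^\rho:=\R^2\setminus\Omega^\rho,\ \ u_\rho:=u_{K^\rho}.
\end{equation*}
Thus $K^1=K$, and $\partial K^\rho$ is an analytic Jordan curve for $\rho>1$.

\begin{lem}\label{lem-conf}
Every star-shaped compact set in $\R^2$ with more than one point is close-to-convex. For any close-to-convex $K$, the following hold.
\begin{enumerate}
\item[(i)] $K^\rho$ is convex for large $\rho$, and $\sup_{\rho\in I}\Theta(K^\rho)<\pi$ for every compact $I\subset(1,\infty)$.
\item[(ii)] $u_\rho$ is nonincreasing in $\rho$. For each $\rho_0\geq1$, $u_\rho\to u_{\rho_0}$ in $C^2_{\rm loc}(\Omega^{\rho_0})$ as $\rho\searrow\rho_0$.
\end{enumerate}
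\end{lem}

\begin{proof}
Let $K$ be star-shaped about $0$. Then $K+\overline B_{1/j}$ is star-shaped about every point of $B_{1/j}$, so it is bounded by a continuous polar graph. These graphs decrease strictly with $j$. Let $K_j$ be bounded by a smooth polar graph between the $j$th and the $(j+1)$st. The angle of the normal to $\partial K_j$ differs from the polar angle by less than $\pi/2$. Hence $\Theta(K_j)\leq\pi$, and $K=\bigcap K_j$ is close-to-convex.

(i) The tangent to $\partial K^\rho$ at $\Psi(\rho e^{it})$ has angle $t+\pi/2+\arg\Psi'(\rho e^{it})$. The $t$-derivative of this angle tends to $1$ uniformly as $\rho\to\infty$, which gives convexity. For $0\leq\tau\leq2\pi$, the total curvature of the arc from $\Psi(\xi)$ to $\Psi(e^{i\tau}\xi)$ is
\begin{equation*}
 T_\tau(\xi):=\tau+\arg\Psi'(e^{i\tau}\xi)-\arg\Psi'(\xi).
\end{equation*}
This function is harmonic in $\{|\xi|>1\}\cup\{\infty\}$.

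Let $K_j$ be as in the definition of close-to-convexity, with conformal maps $\Psi_j$. By Lindel\"of's theorem \cite[Theorem~3.2]{Pom}, $\arg\Psi_j'$ is continuous up to the unit circle, and the formula for the tangent remains valid there. So the function $T_\tau$ built from $\Psi_j$ is at least $-\pi$, by the minimum principle. Carath\'eodory's kernel theorem \cite[Theorem~1.8]{Pom} gives $\Psi_j\to\Psi$ locally uniformly, so $T_\tau\geq-\pi$ also for $\Psi$. Since $T_\tau(\infty)=\tau$, the strong minimum principle gives $T_\tau>-\pi$. Now (i) follows by compactness in $(\tau,\xi)$.

(ii) Monotonicity follows from Lemma~\ref{lem-min}. By elliptic estimates, $u_\rho$ converges in $C^2_{\rm loc}$ as $\rho\searrow\rho_0$. The limit lies between $u_{\rho_0+1}$ and $u_{\rho_0}$, so it solves \eqref{main} in $\Omega^{\rho_0}$. By minimality it equals $u_{\rho_0}$.
\end{proof}

\section{The pressure and the stability of solutions}\label{sec-press}

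We now prove the stability inequality and deduce Theorem~\ref{thm-main}.

Let $u$ solve \eqref{main}, and let $J$ be the rotation by $\pi/2$. On $\{q>0\}$ the angle $\theta$ is defined locally, and $q^2\nabla\theta=u_{x_1}\nabla u_{x_2}-u_{x_2}\nabla u_{x_1}$. Since $\nabla P=D^2u\,\nabla u-\Delta u\,\nabla u$, we find
\begin{equation}\label{conj}
 \nabla P=q^2J\nabla\theta,\ \ \text{and hence}\ \ \diver(q^{-2}\nabla P)=0\ \ \text{in}\ \ \{q>0\}.
\end{equation}
In particular, $\theta$ increases strictly along a regular level curve of $P$ that is traversed with the larger values of $P$ on the left. By elliptic estimates, $P\in C^2(\Omega)$ and $P\to0$ at infinity.

Differentiating the equation gives $\Delta q+f'(u)q=q|\nabla\theta|^2$. If $q>0$ in $\Omega$, we thus have the formula of \cite{SZ}:
\begin{equation}\label{SZ}
 \Q_u[q\varphi]=\int_\Omega q^2\big(|\nabla\varphi|^2-|\nabla\theta|^2\varphi^2\big)dx\ \ \ \forall\,\varphi\in C^1_c(\Omega).
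\end{equation}

\begin{prop}\label{prop-key}
Suppose $K$ is bounded by a $C^\infty$ Jordan curve, $\Theta:=\Theta(K)<\pi$, and $u$ solves \eqref{main} with $q>0$ in $\overline\Omega$. Suppose that $B_{2r}(x_0)\Subset\Omega$ and that
\begin{equation}\label{bounds}
 |f(u)|\geq\Lambda^{-1},\ \ |\nabla u|\leq\Lambda,\ \ |D^2u|\leq\Lambda\ \ \text{in}\ \ B_{2r}(x_0).
\end{equation}
Set $B:=B_r(x_0)$ and $\beta:=(\pi^2-\Theta^2)/(\pi^2+\Theta^2)$. Then there is $c>0$, depending only on $r$ and $\Lambda$, such that for all $\psi\in C_c^\infty(\Omega)$,
\begin{equation}\label{key}
 \Q_u[\psi]\geq c\int_{B\cap\{P>0\}}|\nabla\theta|^2\psi^2dx+c\beta\int_{B\cap\{P\leq0\}}|\nabla\theta|^2\psi^2dx .
\end{equation}
\end{prop}

\begin{proof}
Write $\psi=q\varphi$. Note that $P\in C^2(\overline\Omega)$, and that $\nabla u/q$ is the outer unit normal of $K$ on $\partial K$.

\emph{Step 1: the envelope of the pressure.} For $x\in\Omega$ define
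\begin{equation*}
 \Pi(x):=\sup\Big\{\inf_\Gamma P:\ \Gamma\ \text{is a path in}\ \Omega\ \text{from}\ x\ \text{to infinity}\Big\},\ \ \ h:=P-\Pi.
\end{equation*}
Clearly $\Pi\leq\min\{P,0\}$. If a path $\Gamma\subset\Omega$ joins $x$ to $y$, then
\begin{equation}\label{chain}
 \Pi(y)\geq\min\{\Pi(x),\min_\Gamma P\}.
\end{equation}
Applied to short segments, \eqref{chain} shows that $\Pi$ is locally Lipschitz, and that it is locally constant on the open set $\{h>0\}$.

We claim that
\begin{equation}\label{mpos}
 m:=q^2-2h=2\big(G(u)+\Pi\big)\geq0\ \ \text{in}\ \ \Omega.
\end{equation}
Fix $x\in\Omega$ and let $t:=u(x)$. We have $P\geq-G(t)$ on $\{u=t\}$, and $P\to0>-G(t)$ at infinity. By \eqref{conj} and the minimum principle, $P\geq-G(t)$ on $\{u\geq t\}$. The ascending gradient line of $u$ from $x$ stays in this set. It tends to infinity, because $u$ has no critical point. Hence $\Pi(x)\geq-G(t)$, which is \eqref{mpos}.

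\emph{Step 2: Hardy's inequality on $\{h>0\}$.} We have $\nabla h=\nabla P$ on $\{h>0\}$, and $\nabla h=0$ almost everywhere on $\{h=0\}$. Test \eqref{conj} with $h\varphi^2$ and use $|\nabla P|=q^2|\nabla\theta|$. This gives
\begin{equation*}
 \int_{\{h>0\}}q^2|\nabla\theta|^2\varphi^2
 =-2\int_{\{h>0\}}h\varphi\,\frac{\nabla P}{q^2}\cdot\nabla\varphi
 \leq\int_{\{h>0\}}h\big(|\nabla\varphi|^2+|\nabla\theta|^2\varphi^2\big).
\end{equation*}
Subtracting twice this inequality from $\int_{\{h>0\}}q^2(|\nabla\varphi|^2+|\nabla\theta|^2\varphi^2)$, we obtain
\begin{equation}\label{hardy}
 \int_{\{h>0\}}q^2\big(|\nabla\varphi|^2-|\nabla\theta|^2\varphi^2\big)\geq\int_{\{h>0\}}m\big(|\nabla\varphi|^2+|\nabla\theta|^2\varphi^2\big).
\end{equation}

\emph{Step 3: Wirtinger's inequality on $\{h=0\}$.} On this set $P\leq0$. By Sard's theorem, almost every $p<0$ is a regular value of both $P$ and $P|_{\partial K}$. Fix such a $p$. The set $\{P=p\}$ is compact. It consists of finitely many Jordan curves in $\Omega$ and finitely many arcs that end transversally on $\partial K$.

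Let $\Gamma$ be a component which contains a point of $\{h=0\}$. By \eqref{chain}, $\Pi=p$ on all of $\Gamma\cap\Omega$. The curve $\Gamma$ divides $\Omega$ into a bounded part $D$ and an unbounded part. Near $\Gamma$, we must have $P>p$ on the unbounded side. Otherwise a neighbouring level curve $\{P=p-\eps\}$ would separate $\Gamma$ from infinity, and $\Pi\leq p-\eps$ on $\Gamma$. Orient $\Gamma$ with $D$ on its left. The larger values of $P$ are then on the right, so $\theta$ decreases strictly along $\Gamma$.

Along a positively oriented Jordan curve in $\Omega$, the change of $\theta$ is $2\pi$ if the curve surrounds $K$, and $0$ otherwise. So $\Gamma$ is not closed. It is an arc from some $y_1\in\partial K$ to some $y_2\in\partial K$. Then $D$ is a Jordan domain bounded by $\Gamma$ and by an arc $\sigma\subset\partial K$, which runs from $y_1$ to $y_2$ with $K$ on its left. The angle $\theta$ has a continuous branch on $\overline D$. Its change along $\Gamma$ therefore equals its change along $\sigma$, which is $\int_\sigma\kappa\,ds\geq-\Theta$.

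Thus $\theta$ parametrizes $\Gamma$ over an interval of length at most $\Theta$, with $|d\theta|=|\nabla\theta|\,ds$. Since $\varphi$ vanishes at both ends, Wirtinger's inequality gives
\begin{equation*}
 \int_\Gamma\frac{q^2|\nabla\theta|^2\varphi^2}{|\nabla P|}\,ds=\int_\Gamma\varphi^2\,|d\theta|
 \leq\frac{\Theta^2}{\pi^2}\int_\Gamma\Big(\frac{d\varphi}{d\theta}\Big)^2|d\theta|
 \leq\frac{\Theta^2}{\pi^2}\int_\Gamma\frac{q^2|\nabla\varphi|^2}{|\nabla P|}\,ds .
\end{equation*}
Sum over these components and integrate in $p$. Since $\nabla\theta=0$ wherever $\nabla P=0$, the coarea formula yields
\begin{equation*}
 \int_{\{h=0\}}q^2|\nabla\theta|^2\varphi^2\leq\frac{\Theta^2}{\pi^2}\int_{\{h=0\}}q^2|\nabla\varphi|^2 .
\end{equation*}
As $m=q^2$ on $\{h=0\}$, this is equivalent to
\begin{equation}\label{wirt}
 \int_{\{h=0\}}q^2\big(|\nabla\varphi|^2-|\nabla\theta|^2\varphi^2\big)\geq\beta\int_{\{h=0\}}m\big(|\nabla\varphi|^2+|\nabla\theta|^2\varphi^2\big).
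\end{equation}

\emph{Step 4: a lower bound for $m$ in $B$.} Fix $x\in B$, and set $q_0:=q(x)$ and $c_0:=\min\{r,1/2\}/\Lambda$. Consider the segment of length $c_0q_0$ that starts at $x$ in the direction of $f(u(x))\nabla u(x)$. By \eqref{bounds}, it lies in $B_{2r}(x_0)$, and $|\nabla u-\nabla u(x)|\leq q_0/2$ on it. Hence $G(u)$ decreases along it at a rate of at least $q_0/(2\Lambda)$.

If $h>0$ on the whole segment, then $\Pi$ is constant there. Applying \eqref{mpos} at the far end gives $m(x)\geq c_0q_0^2/\Lambda$. Otherwise let $y$ be the first point of the segment with $h(y)=0$. Then $\Pi(x)=\Pi(y)$, so $m(x)\geq m(y)=q(y)^2\geq q_0^2/4$. In both cases
\begin{equation*}
 m\geq cq^2\ \ \text{in}\ \ B,\ \ \ c:=\min\{c_0/\Lambda,1/4\}.
\end{equation*}
Finally, $\{P>0\}\subset\{h>0\}$ and $\beta\leq1$. Thus \eqref{key} follows from \eqref{SZ} and \eqref{mpos}--\eqref{wirt}.
\end{proof}

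The next lemma passes this information to limits. Let $K$ be close-to-convex. We say that $\rho>1$ is \emph{good} if $\nabla u_\rho\neq0$ in $\overline{\Omega^\rho}$. By Hopf's lemma and $f(0)\geq0$, the gradient never vanishes on $\partial\Omega^\rho$.

\begin{lem}\label{lem-limit}
Suppose $\rho_0\geq1$ and every $\rho>\rho_0$ is good. Then $u_{\rho_0}$ is strictly stable. If $\rho_0>1$, then $\rho_0$ is good.
\end{lem}

\begin{proof}
Write $u:=u_{\rho_0}$. Choose $R$ such that $K^{\rho_0}\subset B_R$ and $f(u)>0$ outside $B_R$. By \eqref{planes}, $x\cdot\nabla u>0$ for $|x|\geq R$. So $\theta$ increases by $2\pi$ along $\partial B_{2R}$, and \eqref{conj} gives
\begin{equation}\label{flux}
 \int_{\partial B_{2R}}q^{-2}\partial_rP\,ds=-2\pi .
\end{equation}

We claim that $P>0$ at some point with $|x|>R$. If not, then $P<0$ for $|x|>R$, by \eqref{flux} and the strong maximum principle. Take a regular value $p$ with $\max_{\partial B_{2R}}P<p<0$. The set $\{|x|>2R,\ P<p\}$ is bounded. The outward flux of $q^{-2}\nabla P$ from this set is positive through $\{P=p\}$, and it equals $2\pi$ through $\partial B_{2R}$. This contradicts \eqref{conj}, and proves the claim.

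Since $P\to0$ at infinity, there is a closed disc $\overline{B_{2r}(x_0)}$ outside $\overline B_R$ on which $P>0$ and $\nabla P\neq0$. By Lemma~\ref{lem-conf}(ii), for $\rho$ close to $\rho_0$ the solutions $u_\rho$ satisfy \eqref{bounds} on this disc with a fixed $\Lambda$. Their pressures are positive there, and the gradients of their angles are bounded away from zero. Apply \eqref{key} to $u_\rho$ and let $\rho\searrow\rho_0$. With some $c'>0$, we get
\begin{equation}\label{local}
 \Q_u[\psi]\geq c'\int_{B_r(x_0)}\psi^2dx
\end{equation}
for $\psi\in C_c^\infty(\Omega^{\rho_0})$, and then for $\psi\in H^1_0(\Omega^{\rho_0})$ by density.

Since $f'(u)\to f'(1)<0$ at infinity, the essential spectrum of the Dirichlet operator $-\Delta-f'(u)$ lies in $[-f'(1),\infty)$. If the bottom of its spectrum were $0$, there would be a positive eigenfunction with eigenvalue $0$. This is excluded by \eqref{local}. So $u$ is strictly stable.

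Now let $\rho_0>1$, and suppose that $\nabla u(x_1)=0$ for some $x_1\in\Omega^{\rho_0}$. There are two cases.

Suppose first that $f(u(x_1))=0$. Then $v:=u-u(x_1)$ satisfies $|\Delta v|\leq M|v|$ and $v\not\equiv0$. By the Hartman--Wintner theorem \cite{HW},
\begin{equation*}
 \nabla v(x_1+y)=\nabla H(y)+o(|y|^{n-1})\ \ \text{as}\ \ y\to0,
\end{equation*}
where $H\neq0$ is a homogeneous harmonic polynomial of degree $n\geq2$. So $\nabla u$ has winding number $1-n\neq0$ on a small circle around $x_1$. The same is then true of $\nabla u_\rho$ for $\rho>\rho_0$ close to $\rho_0$. This is impossible, since $\nabla u_\rho$ has no zero.

Suppose next that $f(u(x_1))\neq0$. Then \eqref{bounds} holds for $u_\rho$ on a fixed disc $B_{2r}(x_1)$, uniformly for $\rho$ close to $\rho_0$. By Lemma~\ref{lem-conf}(i), the constants $\beta$ stay away from zero. Taking a fixed $\psi$ with $\psi=1$ on $B_r(x_1)$ in \eqref{key}, we obtain for $\theta_\rho:=\arg\nabla u_\rho$ that
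\begin{equation}\label{H1}
 \limsup_{\rho\searrow\rho_0}\int_{B_r(x_1)}|\nabla\theta_\rho|^2dx<\infty .
\end{equation}
On the other hand, $\Delta u(x_1)\neq0$, so $D^2u(x_1)$ has a unit eigenvector $e$ with eigenvalue $a\neq0$. Then $\nabla u(x_1\pm se)=\pm ase+o(s)$. Hence there is $s_1\in(0,r)$ such that these two vectors make an angle larger than $\pi/2$ for $0<s\leq s_1$.

Fix $s_2\in(0,s_1)$. For $\rho$ close to $\rho_0$, the same holds for $\nabla u_\rho$ and all $s\in[s_2,s_1]$. The integral of $|\nabla\theta_\rho|$ over $\partial B_s(x_1)$ is then at least $\pi/2$. By the Cauchy--Schwarz inequality,
\begin{equation*}
 \int_{B_r(x_1)}|\nabla\theta_\rho|^2dx\geq\int_{s_2}^{s_1}\frac{(\pi/2)^2}{2\pi s}\,ds=\frac\pi8\log\frac{s_1}{s_2}.
\end{equation*}
Since $s_2$ is arbitrary, this contradicts \eqref{H1}. Hence $\rho_0$ is good.
\end{proof}

Strict stability provides strict supersolutions close to $u$.

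\begin{lem}\label{lem-super}
Let $K$ be as in Lemma~\ref{lem-min}, and let $u$ be a strictly stable solution of \eqref{main}. Then $u$ is nondegenerate. Moreover, there is a bounded $\zeta\in C^2(\Omega)\cap C(\overline\Omega)$ with $\inf\zeta>0$ such that, for all small $\eps>0$,
\begin{equation}\label{strict}
 -\Delta(u+\eps\zeta)\geq f(u+\eps\zeta)+\eps/2\ \ \text{in}\ \ \Omega.
\end{equation}
\end{lem}

\begin{proof}
Let $L:=-\Delta-f'(u)$ and $a:=2/|f'(1)|$. The function $g:=(1+af'(u))^+$ is bounded and has bounded support. By strict stability, $L\zeta_0=g$ has a solution $\zeta_0\in H^1_0(\Omega)$, and $\zeta_0\geq0$. By elliptic estimates and the regularity of the boundary points, $\zeta_0$ is bounded and belongs to $C^2(\Omega)\cap C(\overline\Omega)$. Then $\zeta:=a+\zeta_0$ satisfies $L\zeta\geq1$. This gives \eqref{strict}, because $f(u+\eps\zeta)=f(u)+\eps f'(u)\zeta+O(\eps^{1+\gamma})$.

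Let $v$ be a bounded solution of $Lv=0$ that vanishes on $\partial\Omega$. Then $v\to0$ at infinity, since $f'(u)\to f'(1)<0$. If $v$ is positive somewhere, then $v/\zeta$ attains a maximum $t>0$ in $\Omega$. At that point $t\zeta-v$ has a zero minimum, which contradicts $L(t\zeta-v)\geq t$. The same argument applies to $-v$, so $v\equiv0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

We first deform the obstacle to prove that $u_K$ is strictly stable. We then deform the reaction to prove uniqueness.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For large $\rho$ the set $K^\rho$ is convex, so $\rho$ is good by Lemma~\ref{lem-min}. Let $\rho_0\geq1$ be the smallest number such that every $\rho>\rho_0$ is good. Suppose that $\rho_0>1$. By Lemma~\ref{lem-limit}, $\rho_0$ is good and $u_{\rho_0}$ is strictly stable. Let $z:=u_{\rho_0}+\eps\zeta$ be as in \eqref{strict}.

For $1<\rho<\rho_0$, the conformal map
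\begin{equation*}
 \Phi_\rho(x):=\Psi\big(\rho_0\rho^{-1}\Psi^{-1}(x)\big)
\end{equation*}
sends $\Omega^\rho$ onto $\Omega^{\rho_0}$, and $|\Phi_\rho'|\to1$ uniformly as $\rho\nearrow\rho_0$. Therefore, for $\rho$ close to $\rho_0$,
\begin{equation*}
 -\Delta(z\circ\Phi_\rho)\geq|\Phi_\rho'|^2\big(f(z\circ\Phi_\rho)+\eps/2\big)\geq f(z\circ\Phi_\rho)\ \ \text{in}\ \ \Omega^\rho.
\end{equation*}
Lemma~\ref{lem-min} gives $u_{\rho_0}\leq u_\rho\leq z\circ\Phi_\rho$ in $\Omega^{\rho_0}$. Since $\eps$ is arbitrary, $u_\rho\to u_{\rho_0}$ pointwise as $\rho\nearrow\rho_0$.

The functions $\xi\mapsto u_\rho(\Psi(\rho\xi))$ have bounded Laplacians in $\{|\xi|>1\}$ and vanish on the unit circle. So they converge in $C^1$ on bounded subsets of $\{|\xi|\geq1\}$, and the limit has no critical point. The critical points of $u_\rho$ lie in the convex hull of $K^{\rho_0}$. Hence all $\rho$ slightly below $\rho_0$ are good, which contradicts the choice of $\rho_0$.

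Thus $\rho_0=1$. By Lemmas~\ref{lem-limit} and~\ref{lem-super}, $u_K$ is strictly stable and nondegenerate. This holds for every admissible reaction.

For $\lambda\geq0$, let $u^\lambda$ be the minimal solution for the admissible reaction
\begin{equation*}
 f_\lambda(s):=f(s)+\lambda(1-s).
\end{equation*}
By Lemma~\ref{lem-min}, $u^\lambda$ is nondecreasing in $\lambda$. It is pointwise continuous from the left, because the limit from the left is a solution lying below the minimal one. It is also continuous from the right. Indeed, $u^\lambda$ is strictly stable, and by \eqref{strict} the function $u^\lambda+\eps\zeta$ satisfies \eqref{super} for $f_{\lambda'}$ whenever $\lambda\leq\lambda'\leq\lambda+\eps/2$.

Let $u$ be any solution of \eqref{main}. For $\lambda>M$ the function $f_\lambda$ is strictly decreasing, and $-\Delta u\leq f_\lambda(u)$. So $u-u^\lambda$ has no positive maximum, and $u\leq u^\lambda$. By continuity there is a smallest $\lambda_*\geq0$ with $u\leq u^{\lambda_*}$.

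Suppose that $\lambda_*>0$. Then $u^{\lambda_*}$ is a strict supersolution for $f$, so $u<u^{\lambda_*}$ in $\Omega$. The sets $\{u^\lambda<1-\delta\}$ lie in the bounded set $\{u^0<1-\delta\}$. Lemma~\ref{lem-small} then gives $u\leq u^\lambda$ for $\lambda$ slightly below $\lambda_*$, a contradiction. Hence $u\leq u^0=u_K\leq u$, and Theorem~\ref{thm-main} is proved.
\end{proof}

\section{Nonuniqueness for larger angles and higher dimensions}\label{sec-non}

This section proves Theorem~\ref{thm-sharp}. In both parts we construct continuous functions $\underline u,\overline u:\overline\Omega\to[0,1]$ such that
\begin{itemize}
\item $\underline u$ is a weak subsolution that vanishes on $\partial\Omega$;
\item $\overline u$ is a weak supersolution that equals $1$ outside a ball;
\item $\underline u(x_*)>\overline u(x_*)$ at some point $x_*\in\Omega$.
\end{itemize}
For large $R$ we have $w_R\leq\overline u$. Applying (I) to $w_R$ and to $\max\{\underline u,w_R\}$ then gives a solution below $\overline u$ and a solution above $\underline u$. They differ at $x_*$.

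\begin{proof}[Proof of Theorem~\ref{thm-sharp}(i)]
Let $s_0$ be the zero of $f$ in $(0,1)$, and set $r_0:=\sqrt{3/M}$. Choose $\alpha\in(0,\pi/6)$ with $\pi+2\alpha\leq\Theta_0$, and let $\mathcal S:=\{|x_2|<x_1\tan\alpha\}$.

Since $\int_0^1f>0$, the energy $\int(\frac12|\nabla v|^2+G(v)-G(0))$ has a negative minimum on a large disc, among functions in $H^1_0$ with values in $[0,1]$. The minimizer is a nonzero solution in the disc. Its maximum exceeds $s_0$, since otherwise it would be subharmonic. Place this disc compactly inside $\mathcal S\cap\{r_0<x_1<\ell\}$, with $\ell$ large. Let $\underline u$ be the minimizer extended by zero, and let $x_*$ be a maximum point.

For small $\eta>0$, consider the polygon
\begin{equation*}
 \big([\eta,2\ell]\times[-2\ell,2\ell]\big)\setminus\big(\mathcal S\cap\{x_1<\ell\}\big).
\end{equation*}
It has exactly two reflex corners, each of which turns inward by $\pi/2+\alpha$. Round all corners on a scale much smaller than $\eta$, with curvature of one sign at each corner. This gives a smooth obstacle $K$ with $\Theta(K)\leq\pi+2\alpha$.

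In polar coordinates $(r,\phi)$, let $z:=6\eta r^{-1}\cos2\phi$. Then $z>0$ and $-\Delta z=3z/r^2$ in $\mathcal S$, and $z>1$ on $\mathcal S\cap\{x_1=2\eta\}$. For $r\leq r_0$ we have $-\Delta z\geq Mz\geq f(z)$. For $r\geq r_0$ and small $\eta$ we have $z\leq s_0$, so $-\Delta z\geq0\geq f(z)$.

Define $\overline u:=\min\{z,1\}$ in $\Omega\cap\mathcal S\cap\{2\eta<x_1<\ell\}$, and $\overline u:=1$ elsewhere in $\Omega$. This is a supersolution, and $\overline u(x_*)\leq s_0<\underline u(x_*)$.
\end{proof}

For part (ii), let $n:=d-1\geq2$. The needles will be built from the following function.

\begin{lem}\label{lem-needles}
For each $\mu>0$ there are functions $w_N:S^n\to(-\infty,+\infty]$ with the following properties. Each $w_N$ has mean zero. It is smooth outside a finite set, where it tends to $+\infty$. It satisfies $\Delta_{S^n}w_N=\mu$ outside that set, and $\Delta_{S^n}w_N\leq\mu$ in distributions on $S^n$. Moreover,
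\begin{equation*}
 \inf w_N\to0\ \ \text{and}\ \ \|w_N\|_{L^1}\to0\ \ \text{as}\ \ N\to\infty .
\end{equation*}
\end{lem}

\begin{proof}
Let $\mathcal G$ be the mean-zero Green function of $S^n$, so that $-\Delta_{S^n}\mathcal G(\cdot,\omega)=\delta_\omega-|S^n|^{-1}$. It tends to $+\infty$ on the diagonal, because $n\geq2$. Take an equidistributed sequence $(\omega_j)$ in $S^n$, and set
\begin{equation*}
 w_N:=\frac{\mu|S^n|}{N}\sum_{j=1}^N\mathcal G(\cdot,\omega_j).
\end{equation*}
Only the two limits need proof. The kernel $\min\{\mathcal G,T\}$ is continuous, so
\begin{equation*}
 \liminf_{N\to\infty}\,\inf w_N\geq\mu\int_{S^n}\min\{\mathcal G(\omega,\omega'),T\}\,d\omega'.
\end{equation*}
The right side does not depend on $\omega$, and it tends to $0$ as $T\to\infty$. Since $w_N$ has mean zero, both limits follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}(ii)]
We first fix a small $\eps>0$, depending only on $d$, and then take $N$ large. Set
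\begin{equation*}
 k:=\eps^{-1/4},\ \ \mu:=200k^2,\ \ \eta:=\tfrac12e^{-6k}.
\end{equation*}

\emph{Step 1: the reaction and the obstacle.} Define
\begin{equation*}
 g(s):=s(1-s)\big(2s-1-\tfrac n2\eps\big),\ \ \
 f_*(s):=\begin{cases}\eps^{-1}g(s/\eps),&s\leq\eps,\\ (s-\eps)(1-s),&s\geq\eps.\end{cases}
\end{equation*}
Round the convex corner of $f_*$ at $s=\eps$ from above. We obtain a smooth $f$ with $f_*\leq f\leq f_*+\eta$ on $[0,1]$, which is positive near $\eps$ and equals $f_*$ elsewhere. It changes sign once in $(0,1)$, and $\int_0^1f\geq(1-\eps)^3/6-n\eps/12>0$. So $f$ is bistable. We note that
\begin{equation}\label{gprime}
 g'(s)=6s(1-s)-1+O(\eps)\ \ \text{for}\ \ |s|\leq2 .
\end{equation}

Let $w:=w_N$ be given by Lemma~\ref{lem-needles}, with $N$ so large that $w\geq-1$. Choose a smooth $\chi_0:\R\to[\frac12,7]$ which equals $\frac12$ on $(-\infty,\frac12]$ and $7$ on $[1,\infty)$. Let $K$ be the obstacle defined by the smooth function $\mathcal R:=\chi_0(w)$. We write $x=r\omega$. Choose $\omega_*$ with $w(\omega_*)\leq0$, and set $x_*:=2\omega_*\in\Omega$.

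For $r_1>0$, let $V_{r_1}(x):=\big(1+e^{-(r-r_1)/\eps}\big)^{-1}$. A direct computation for $V=V_{r_1}$ gives
\begin{equation}\label{layer}
 -\Delta(\eps V)=f_*(\eps V)+\Big(\frac n2-\frac nr\Big)V(1-V).
\end{equation}

\emph{Step 2: the supersolution.} Let $V:=V_3$. In $\Omega\cap B_6$ we have $r>\frac12$ and $-1\leq w<1$. There we set
\begin{equation*}
 z:=e^{k(r-6)}\big(2-w(\omega)\big),\ \ \text{so that}\ \ e^{k(r-6)}\leq z\leq3e^{k(r-6)}.
\end{equation*}
Since $\Delta_{S^n}w=\mu$, we have for small $\eps$ that
\begin{equation*}
 -\Delta z\geq e^{k(r-6)}\Big(\frac\mu{36}-3k^2-6nk\Big)\geq2z .
\end{equation*}
We claim that
\begin{equation}\label{sup}
 -\Delta(\eps V+z)\geq f_*(\eps V+z)+\eta\ \ \text{wherever}\ \ \eps V+z<1.
\end{equation}
Let $E:=\{\eps s:s(1-s)\geq1/7\}$. By \eqref{gprime}, $f_*'\leq1$ almost everywhere in $[0,1]\setminus E$, and $f_*'\leq\eps^{-2}$ in $E$.

Suppose that the interval $[\eps V,\eps V+z]$ misses $E$. Then $f_*(\eps V+z)\leq f_*(\eps V)+z$. The last term in \eqref{layer} is nonnegative for $r\geq2$, and it is at least $-2ne^{-1/\eps}$ for $\frac12\leq r\leq2$. Hence
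\begin{equation*}
 -\Delta(\eps V+z)-f_*(\eps V+z)\geq z-2ne^{-1/\eps}\geq\eta .
\end{equation*}

Suppose that the interval meets $E$. Then $V\leq6/7$, so $r\leq4$ and $z\leq3e^{-2k}\leq\eps^3$. It follows that $V(1-V)\geq1/8$, and hence $r\geq5/2$. By \eqref{layer},
\begin{equation*}
 -\Delta(\eps V+z)-f_*(\eps V+z)\geq\frac n{80}-\eps^{-2}z\geq\eta .
\end{equation*}
This proves \eqref{sup}.

We have $\eps V+z>1$ on $\overline\Omega\cap\partial B_6$. So the function $\overline u$, defined as $\min\{\eps V+z,1\}$ in $\Omega\cap B_6$ and as $1$ outside $B_6$, is a supersolution for $f$. It satisfies
\begin{equation}\label{supx}
 \overline u(x_*)\leq\eps e^{-1/\eps}+3e^{-4k}<\eps/2 .
\end{equation}

\emph{Step 3: the subsolution.} Now let $V:=V_1$. As in \cite{FM}, we shift the layer downward and set $v:=\eps(V-\eps/18)$. By \eqref{gprime} and \eqref{layer},
\begin{equation}\label{margin}
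 \Delta v+f_*(v)=\frac1{18}+\Big(\frac nr-\frac n2-\frac13\Big)V(1-V)+O(\eps)\geq\frac1{20}\ \ \text{in}\ \ \Omega .
\end{equation}
Here we used that the bracket is nonnegative for $r\leq3/2$, and that $V(1-V)\leq e^{-1/(2\eps)}$ for $r\geq3/2$. We also require $\eps$ to be so small that $8\eps\mu\leq1/40$. From now on $\eps$ is fixed.

Let $\hat w:=\min\{2w,1\}$. This function is Lipschitz and satisfies $\Delta_{S^n}\hat w\leq2\mu$. As $N\to\infty$, we have $\inf\hat w\to0$, and $\hat w\to0$ in $L^p$ for every $p<\infty$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,7]$ and $0$ on $[8,\infty)$. Set
\begin{equation*}
 W:=\chi(r)\hat w(\omega),\ \ \ b:=|\hat w(\omega)|\,\mathbf 1_{B_8}.
\end{equation*}
Then $|W|\leq b$ and $\Delta W\leq8\mu+C_1b$ in $\Omega$, where $C_1$ does not depend on $N$.

Let $M_*$ be the Lipschitz constant of $f_*$ on $[-1,1]$. Let $y\geq0$ be the Newtonian potential in $\R^d$ with $-\Delta y=\eps(C_1+M_*)b$. Then $\|y\|_\infty\to0$ as $N\to\infty$. Define
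\begin{equation*}
 \tilde v:=v-\eps W-y .
\end{equation*}
For large $N$ this function takes values in $[-1,1]$, and $f_*(v)\leq f_*(\tilde v)+M_*(\eps b+y)$. Together with \eqref{margin}, this gives, in the sense of distributions in $\Omega$,
\begin{equation*}
 -\Delta\tilde v\leq f_*(v)-\frac1{20}+8\eps\mu-\eps M_*b
 \leq f_*(\tilde v)-\frac1{40}+M_*\|y\|_\infty\leq f_*(\tilde v).
\end{equation*}

We check that $\tilde v<0$ on $\partial K$. At boundary points with $w\geq\frac12$ we have $W=1$, so $\tilde v\leq v-\eps<0$. At the other boundary points we have $r=\frac12$, so $\tilde v\leq-\eps^2/36-\eps\inf\hat w<0$ for large $N$.

Since $f_*(0)=0$ and $f_*\leq f$ on $[0,1]$, the function $\underline u:=\max\{\tilde v,0\}$ is a subsolution for $f$ that vanishes on $\partial\Omega$. Finally, $W(x_*)\leq0$, so for large $N$,
\begin{equation*}
 \underline u(x_*)\geq v(x_*)-\|y\|_\infty>\eps/2 .
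\end{equation*}
By \eqref{supx}, $\underline u(x_*)>\overline u(x_*)$. This proves Theorem~\ref{thm-sharp}.
\end{proof}

\end{document}
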